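\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{elimrule}{Elimination Rule}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\KC}{\textsc{$K$-Cycle}}

\title{One Vertex at a Time:\\ An Elementary Compression for the $K$-Cycle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \KC{} problem asks whether an undirected graph has a cycle through a given set of~$k$
terminals. Wahlstr\"om (STACS 2013) proved that an instance can be compressed to~$\Oh(k^3)$
bits in randomized polynomial time. We give a short, elementary proof of this theorem. It
uses one reduction rule on graphs with edge weights in a field of characteristic two: delete
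a non-terminal~$v$, draw a random scalar~$r$, and add~$r\,w(av)w(vb)$ to the weight of every
pair~$ab$. The rule is safe because of a three-term identity and the fact that a non-zero
quadratic has at most two roots. The proof needs no determinants, no sieving and no
Schwartz--Zippel lemma. It also recovers the known~$\Oh^*(2^k)$ running time, and it extends
to cycles of prescribed parity.
\end{abstract}

\section{Introduction}

In parameterized complexity, the power of preprocessing is measured by how far an instance
can be shrunk in polynomial time without changing its answer. If the size can be brought
down to a polynomial in the parameter, the problem has a \emph{polynomial compression}. If
the output is moreover an instance of the original problem, it has a \emph{polynomial
kernel}. Problems about paths and cycles often have neither. Unless the polynomial hierarchy
collapses, there is no polynomial compression for finding a cycle of length at
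least~$k$~\cite{BDFH09,FS11}, nor for linking~$k$ given pairs of vertices by disjoint
paths~\cite{BTY11}.

The \KC{} problem, where we seek a cycle through a set~$K$ of~$k$ terminals in any order,
behaves differently. Its fixed-parameter tractability follows from the work of Robertson and
Seymour~\cite{RS95}. Kawarabayashi~\cite{Kawarabayashi08} improved the dependence on~$k$,
and Bj\"orklund, Husfeldt and Taslaman~\cite{BHT12} reached randomized time~$\Oh^*(2^k)$.
Wahlstr\"om~\cite{Wahlstrom13} then showed that the problem has a randomized compression of
size~$\Oh(k^3)$, even though the length of a solution is not bounded in terms of~$k$.

Wahlstr\"om's proof has four stages. The determinant of a modified Tutte matrix is expanded
over cycle covers, and the monomials that survive in characteristic two are identified. A
sum over~$2^{k-1}$ orientations of the terminals then cancels the covers that spread the
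terminals over several cycles. The edge variables are fixed at random, using the
Schwartz--Zippel lemma. Finally, a large block of the matrix is shown to be non-singular and
is removed by Gaussian elimination, while the orientations are kept symbolic.

\subparagraph*{Our results.}
We give a simpler proof of the compression theorem (Theorem~\ref{th:main}), with the same
size bound and the same one-sided, exponentially small error. We turn the terminals into
edges that the cycle must use, and let~$h(S)$ be the total weight of the cycles through these
edges that have vertex set exactly~$S$. The question is whether~$h(S)\neq0$ for some~$S$.
If a vertex~$v$ is deleted and~$r\,w(av)w(vb)$ is added to each weight~$w(ab)$, then in
characteristic two~$h(S)$ becomes
\[
h(S)+r\,h(S+v)+r^2\sum_a w(av)^2\,h(S-a+v),
\]
where~$a$ ranges over the non-terminals of~$S$. So if all the old values are zero, then so
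are all the new ones, and a non-zero old value gives a non-zero new value for all but at most
two choices of~$r$. We repeat until~$2k$ vertices remain, and output the weights.

This identity (Lemma~\ref{lm:identity}) takes the place of all four stages above. It is
proved by a single reversal of a walk in which only one vertex can repeat. The rest of the
proof is routine: a preprocessing step, and the Bellman--Held--Karp recurrence for the case
that~$k$ is very small. As a by-product, we compress the problem of finding a $K$-cycle of
prescribed parity (Corollary~\ref{cor:parity}), a case left open in~\cite{Wahlstrom13}.

\subparagraph*{Related work.}
The closest work is~\cite{Wahlstrom13}. From it we take the duplication of terminals, the
plan of eliminating the non-terminal part of the graph over~$\GF(2^\ell)$, and the standard
device of solving the instance outright when~$k=\Oh(\log n)$. Our rule is not a new
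operation either. For~$r\neq0$ it is a step of symmetric Gaussian elimination with
pivot~$1/r$, and it has the form of the classical \emph{star--mesh transformation} of
electrical networks (see, e.g.,~\cite{FGK16}). The contribution here is the analysis, which
shows that each single step, with a fresh random coefficient, is a safe reduction rule.

Cancelling walks in characteristic two by reversing a closed subwalk is an idea of
Bj\"orklund~\cite{Bjorklund14}, and it is the basis of the algorithm in~\cite{BHT12};
see~\cite{FGKSS23,BH24} for later developments. The obstacle for such arguments is that a
palindromic subwalk is its own reverse, which calls for care when many vertices may repeat.
In our setting the only palindromes are those of the form~$v\,a\,v$. A similar cancellation
appears in identities of Knezevic et al.\ for the Hamiltonian cycle
polynomial~\cite[Section~II.3.3]{KCD17}. Eiben, Koana and Wahlstr\"om~\cite{EKW25} treat
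more general path and linkage problems by determinantal sieving. For restricted inputs,
Gahlawat, Rathod and Zehavi~\cite{GRZ25} give a polynomial kernel for \KC{} on planar graphs,
and Bentert, Cavallaro and Wiederrecht~\cite{BCW26} classify the complexity of the problem on
classes closed under rooted minors.

\subparagraph*{Organization.}
Section~\ref{sec:prel} fixes conventions. Section~\ref{sec:main} contains the whole proof:
the preprocessing, the rule, the~$\Oh^*(2^k)$-time algorithm, and the compression.

\section{Preliminaries}\label{sec:prel}

\subparagraph*{Parameterized complexity.}
A \emph{randomized compression of size~$f(k)$} for a parameterized problem is a randomized
polynomial-time algorithm that maps each instance with parameter~$k$ to an instance of a
fixed target problem, written with at most~$f(k)$ bits. We require one-sided error: a
no-instance is always mapped to a no-instance, and a yes-instance is mapped to a yes-instance
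except with a small \emph{failure probability}. The notation~$\Oh^*$ hides factors polynomial
in the input size.

\subparagraph*{Graphs and sets.}
Graphs are simple and undirected. Paths and cycles do not repeat vertices, and a cycle has at
least three vertices and no preferred direction or starting point. We write~$S+v$
for~$S\cup\{v\}$ and~$S-v$ for~$S\setminus\{v\}$. The set of endpoints of an edge set~$I$ is
denoted by~$V(I)$.

\subparagraph*{Finite fields.}
Throughout,~$\F=\GF(2^\ell)$, where~$\ell$ is chosen in Section~\ref{sec:alg}. The field is
specified by an irreducible polynomial of degree~$\ell$ over~$\GF(2)$, which can be found
deterministically in time polynomial in~$\ell$~\cite{Shoup90}. An element of~$\F$
takes~$\ell$ bits, and arithmetic takes time polynomial in~$\ell$.

\section{An Elimination Algorithm}\label{sec:main}

We consider the following problem.

\begin{quotation}
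\noindent\KC\\
\textbf{Input:} A graph~$G$ on~$n$ vertices and a set~$K\subseteq V(G)$ of terminals\\
\textbf{Parameter:} $k=|K|$\\
\textbf{Question:} Does~$G$ have a \emph{$K$-cycle}, i.e., a cycle containing all of~$K$?
\end{quotation}

For~$k\leq2$, Menger's theorem shows that a $K$-cycle exists exactly when some block of~$G$
with at least three vertices contains~$K$. This can be tested in polynomial time, so we
assume~$k\geq3$. We work with a weighted version of the problem.

\begin{definition}
A \emph{network}~$(V,M,w)$ consists of the complete graph on a set~$V$, a matching~$M$ of~$k$
of its edges, and a weight~$w(e)\in\F$ for every edge~$e$. We write~$T=V(M)$. The
\emph{weight} of a path or cycle is the product of~$w(e)$ over its edges~$e\notin M$. A
\emph{tour} is a cycle that contains every edge of~$M$. For~$T\subseteq S\subseteq V$,
let~$h(S)$ be the sum of the weights of the tours with vertex set exactly~$S$. The network is
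\emph{positive} if~$h(S)\neq0$ for some such~$S$.
\end{definition}

\subsection{Graph preprocessing}

The first step turns terminals into edges, and makes sure that different solutions have
different vertex sets.

\begin{lemma}\label{lm:prep}
From~$(G,K)$ we can construct in polynomial time a network with weights in~$\{0,1\}$ and
with~$N$ vertices,~$n\leq N=\Oh(n^2)$, that is positive if and only if~$G$ has a $K$-cycle.
\end{lemma}

\begin{proof}
For each terminal~$u$ in turn, add a new vertex~$u'$ adjacent to~$u$ and to all current
neighbours of~$u$. Let~$M=\{uu':u\in K\}$. A $K$-cycle of~$G$ becomes a cycle containing~$M$
when we insert~$u'$ after each terminal~$u$. Conversely, contracting~$M$ in a cycle that
contains~$M$ gives a $K$-cycle of~$G$, since at least~$k\geq3$ vertices remain.

Now subdivide every edge outside~$M$ once, and call the result~$H$. Let~$V=V(H)$, and
let~$w(e)$ be~$1$ if~$e\in E(H)$ and~$0$ otherwise. Then~$h(S)$ counts, modulo two, the
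cycles of~$H$ that contain~$M$ and have vertex set~$S$. There is at most one such cycle,
because its edges outside~$M$ must be exactly the edges at the subdivision vertices in~$S$.
Hence the network is positive if and only if some cycle of~$H$ contains~$M$.
\end{proof}

\subsection{Vertex elimination}

We remove the vertices outside~$T$ by the following rule.

\begin{elimrule}
Take any~$v\in V\setminus T$ and draw~$r\in\F$ uniformly at random. Replace the network
by~$(V-v,M,w')$, where for all distinct~$a,b\in V-v$,
\[
w'(ab)=w(ab)+r\,w(av)\,w(vb).
\]
\end{elimrule}

Let~$h'$ denote the function~$h$ of the new network.

\begin{lemma}\label{lm:identity}
For every~$r\in\F$ and every~$S$ with~$T\subseteq S\subseteq V-v$,
\begin{equation}\label{eq:identity}
h'(S)=h(S)+r\,h(S+v)+r^2\sum_{a\in S\setminus T}w(av)^2\,h(S-a+v).
\end{equation}
\end{lemma}

\begin{proof}
Fix an edge~$st\in M$. Deleting~$st$ from a tour leaves a path, and we write the tour as the
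vertex sequence of this path from~$s$ to~$t$. Call a sequence over~$S+v$ \emph{admissible} if
\begin{itemize}
\item it starts with~$s$, ends with~$t$, and contains each vertex of~$S$ exactly once;
\item the two ends of each edge of~$M-st$ are consecutive; and
\item no two occurrences of~$v$ are consecutive.
\end{itemize}
Its weight is the product of~$w(ab)$ over all consecutive pairs~$ab\notin M$, counted with
multiplicity. Let~$W_j$ be the total weight of the admissible sequences in which~$v$
occurs~$j$ times.

By definition,
\[
h'(S)=\sum_{C}\ \prod_{ab\in E(C)\setminus M}\bigl(w(ab)+r\,w(av)\,w(vb)\bigr),
\]
where~$C$ ranges over the tours with vertex set~$S$. Multiply out each product, and record a
choice of the second summand by inserting~$v$ between~$a$ and~$b$. Every admissible sequence
arises exactly once, so~$h'(S)=\sum_j r^jW_j$. Clearly~$W_0=h(S)$ and~$W_1=h(S+v)$.

Let~$j\geq2$. In a sequence counted by~$W_j$, reverse the segment from the first~$v$ to the
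last~$v$. This leaves the multiset of unordered consecutive pairs unchanged, so it is a
weight-preserving involution on these sequences. In characteristic two, $W_j$ is therefore
the total weight of the fixed points, which are the sequences whose segment is a palindrome.
In such a segment, the vertex~$a$ just after the first~$v$ is also the vertex just before the
last~$v$. But~$a$ lies in~$S$ and occurs only once, so the segment is~$v\,a\,v$. In
particular,~$W_j=0$ for~$j\geq3$.

In a fixed point we have~$a\notin T$, since~$s$ and~$t$ are at the ends of the sequence and
every other vertex of~$T$ is next to its partner in~$M$. For each~$a\in S\setminus T$,
replacing~$v\,a\,v$ by~$v$ is a bijection from the fixed points with segment~$v\,a\,v$ to the
tours with vertex set~$S-a+v$, and it removes a factor~$w(av)^2$ from the weight.
Thus~$W_2=\sum_{a\in S\setminus T}w(av)^2\,h(S-a+v)$.
\end{proof}

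The safety of the rule can be read off from this identity.

\begin{lemma}\label{lm:safe}
If a network is not positive, then it is not positive after an application of the rule. If it
is positive, then it stays positive with probability at least~$1-2/|\F|$.
\end{lemma}

\begin{proof}
If all values of~$h$ are zero, then by~\eqref{eq:identity} so are all values of~$h'$. Suppose
instead that~$h(U)\neq0$, and let~$S=U-v$. The right-hand side of~\eqref{eq:identity} is a
polynomial in~$r$ of degree at most two, and~$h(U)$ is its constant coefficient
(if~$v\notin U$) or its linear coefficient (if~$v\in U$). So~$h'(S)=0$ for at most two values
of~$r$.
\end{proof}

\subsection{A $\mathbf{2^k}$ algorithm}\label{sec:alg}

Let~$N$ be as in Lemma~\ref{lm:prep}, and set
\[
\ell=k+2\lceil\log_2N\rceil+1.
\]
Starting from the network of that lemma, apply the rule with independent random choices
until~$V=T$. This takes~$\Oh(N^3)$ field operations. We call the result the \emph{reduced
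network}; it is positive exactly when~$h(T)\neq0$. By Lemmas~\ref{lm:prep} and~\ref{lm:safe}
and a union bound over the steps, the reduced network has the following property.
\begin{itemize}
\item[$(*)$] If~$G$ has no $K$-cycle, then~$h(T)=0$. If~$G$ has a $K$-cycle,
then~$h(T)\neq0$ except with probability at most~$2N/2^\ell\leq2^{-k}/n$.
\end{itemize}
Evaluating~$h(T)$ by the method of Bellman~\cite{Bellman62} and of Held and Karp~\cite{HK62}
recovers the running time of~\cite{BHT12,Wahlstrom13}.

\begin{theorem}\label{th:alg}
The value~$h(T)$ can be computed with~$\Oh(2^kk^2)$ field operations. Consequently, \KC{} can
be solved in randomized time~$\Oh^*(2^k)$ with one-sided error.
\end{theorem}

\begin{proof}
Fix~$st\in M$, and write~$\bar u$ for the partner in~$M$ of a vertex~$u\in T$.
For~$\emptyset\neq I\subseteq M-st$ and~$u\in V(I)$, let~$D(I,u)$ be the total weight of the
paths from~$s$ to~$u$ that have vertex set~$V(I)+s$ and contain~$I$. Every such path ends
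with the edge~$\bar uu$. Hence~$D(I,u)=w(s\bar u)$ if~$|I|=1$, and otherwise
\[
D(I,u)=\sum_{x\in V(I-\bar uu)}D(I-\bar uu,\,x)\,w(x\bar u).
\]
There are~$\Oh(2^kk)$ such values, each a sum of~$\Oh(k)$ terms,
and~$h(T)=\sum_{u\in V(M-st)}D(M-st,u)\,w(ut)$. The second claim follows from~$(*)$.
\end{proof}

\subsection{Polynomial compression}

The target problem of the compression is the following: given a field~$\GF(2^\ell)$ and a
network over it with~$V=T$, decide whether~$h(T)\neq0$.

\begin{theorem}[Wahlstr\"om~\cite{Wahlstrom13}]\label{th:main}
There is a randomized compression of \KC{} to~$\Oh(k^3)$ bits. Its error is one-sided, with
failure probability at most~$2^{-k}/n$.
\end{theorem}

\begin{proof}
Compute the reduced network. If~$2^k<N$, then Theorem~\ref{th:alg} evaluates~$h(T)$ in
polynomial time, and we output a fixed yes-instance or no-instance accordingly.
Otherwise~$\lceil\log_2N\rceil\leq k$, so~$\ell\leq3k+1$. We then number the vertices of~$T$
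so that~$M$ pairs~$2i-1$ with~$2i$, and output the polynomial defining~$\F$ and
the~$\binom{2k}{2}$ weights. This takes~$\Oh(k^2\ell)=\Oh(k^3)$ bits. In both cases,
correctness is~$(*)$.
\end{proof}

For any constant~$c$, multiplying~$\ell$ by a constant lowers the failure probability
to~$(2^kn)^{-c}$ with the same size bound. We close with an extension that follows from the
shape of the last term in~\eqref{eq:identity}.

\begin{corollary}\label{cor:parity}
For~$p\in\{0,1\}$, the problem of deciding whether~$G$ has a $K$-cycle of length congruent
to~$p$ modulo two has a randomized compression of size~$\Oh(k^3)$.
\end{corollary}

\begin{proof}
First let~$k\geq3$. The proof of Lemma~\ref{lm:identity} and the recurrence for~$h(T)$ are
valid over any commutative ring of characteristic two. We use the ring~$\F[z]/(z^2-1)$, still
drawing~$r$ from~$\F$, and write~$h=h_0+zh_1$, where~$h_0$ and~$h_1$ take values in~$\F$. In
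Lemma~\ref{lm:prep}, give one half of each subdivided edge the weight~$z$ instead of~$1$. A
cycle of~$H$ that represents a $K$-cycle of length~$L$ then has weight~$z^L$, so the answer
is yes exactly when~$h_p(S)\neq0$ for some~$S$.

Every square~$(\alpha+\beta z)^2=\alpha^2+\beta^2$ lies in~$\F$.
Hence~\eqref{eq:identity} holds for~$h_p$ on its own, and the proofs of Lemma~\ref{lm:safe}
and Theorems~\ref{th:alg} and~\ref{th:main} apply with the test~$h_p(S)\neq0$ in place
of~$h(S)\neq0$. Each weight now takes~$2\ell$ bits. If~$k\leq2$, we solve the instance in
polynomial time by running this algorithm on every three-element superset of~$K$.
\end{proof}

\section{Conclusions}

The~$\Oh(k^3)$-bit compression of \KC{} follows from one randomized star--mesh rule, whose
safety is expressed by the identity~\eqref{eq:identity}. The rule acts directly on the graph,
but it introduces weights from a large field, and we do not know how to remove them again. As
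in~\cite{Wahlstrom13}, the target problem concerns a sum of exponentially many terms and is
not known to be in NP, so we do not obtain a polynomial kernel.

The other variant raised in~\cite{Wahlstrom13}, that of a \emph{shortest} $K$-cycle, also
remains outside the reach of our compression. Lengths can be tracked by taking polynomials
in~$z$ as weights, but their degrees then grow with~$n$. Finally, each application of the
rule has at most two bad choices of~$r$. A polynomial-time way of avoiding them would make
both the compression and the~$\Oh^*(2^k)$-time algorithm deterministic.

\end{document}
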